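\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Kropina spheres without closed geodesics]{Navigation under critical wind \\ and Kropina spheres \\ without closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Kropina metric $g/\omega$ is a wind Riemannian structure whose wind is critical at every point. Burns and Matveev asked whether the Lyusternik--Fet theorem holds for these metrics: if the manifold is closed and $\omega\wedge d\omega$ has no zeros, must there be a closed geodesic? They singled out the case of a left invariant $\omega$ on $S^3$.

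We show that the answer is negative, already in that case. Every sphere $S^{2n+1}$, $n\geq 1$, carries explicit real analytic Kropina metrics, with $\omega$ the standard contact form, which have no closed geodesics and not even recurrent ones. They are arbitrarily close to the Kropina spaceform of positive curvature, all of whose geodesics are closed. The examples are obtained by navigation with a unipotent conformal symmetry of the spacetime associated with that spaceform.
\end{abstract}

\maketitle

\section{Introduction}

A Kropina metric is a quotient $F=g/\omega$ of a Riemannian metric by a one-form without zeros. It measures the travel time in Zermelo's navigation problem when the wind is exactly as strong as the engine. Although $F$ is singular as a Finsler metric, it is a regular member of the class of {\em wind Riemannian structures} (WRS) of Caponio, Javaloyes and S\'anchez \cite{CJS}, where the wind is arbitrary and the geodesics are the light rays of a spacetime with a Killing field. In \cite{JS}, Javaloyes and S\'anchez used this framework to extend the classifications of Randers and Kropina metrics of constant flag curvature \cite{BRS,YS}. Their complete models arise by taking an infinitesimal symmetry as the wind, whatever its size. One of them is the round sphere $S^{2n+1}$ with the unit Hopf wind, a Kropina manifold all of whose geodesics are closed.

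By the theorem of Lyusternik and Fet \cite{LF}, every closed Riemannian manifold has a closed geodesic, and the proof works for Finsler metrics. So, there is always a closed geodesic under mild wind. For critical wind, this is Question 2.5.1 in the problem list of Burns and Matveev \cite{BM}: assuming that $\omega\wedge d\omega$ vanishes nowhere, {\em does every Kropina metric on a closed manifold have a closed geodesic?} The question came from the work of Cheng, Marugame, Matveev and Montgomery \cite{CMMM}, who identified the chains of CR geometry with Kropina geodesics and proved geodesic connectedness. The answer is affirmative when the manifold is not simply connected \cite[\S 2.5]{BM}, and Caponio, Giannoni, Masiello and Suhr \cite{CGMS} obtained existence results by approximating with Randers metrics. The minimax argument for the simply connected case breaks down because a loop can shrink to a point while its Kropina length stays bounded away from zero. As a first case, Burns and Matveev proposed $S^3$ with a left invariant $\omega$ and an arbitrary $g$.

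Our purpose is to answer this question in the negative, for the proposed case and in every odd dimension greater than one (Theorem \ref{main}). We keep the two main tools of \cite{JS}, navigation by a symmetry and the associated spacetime, but we look for the symmetry in the spacetime. For the Hopf wind, this spacetime is the Einstein universe, and its conformal transformations which preserve the Killing field form a noncompact group. A unipotent one-parameter subgroup pushes every closed geodesic of the model towards a single point. Its generator can be added as a drift in such a way that the wind remains critical. The resulting geodesic flow is explicit on an invariant hypersurface, and it admits a strictly increasing function on each side of it.

Several classical ideas enter the construction. Adding the momentum of a symmetry to a periodic geodesic flow is Katok's method \cite{Ka,Zi}; in his examples the symmetry is a rotation and finitely many closed geodesics survive. Unipotent flows are a known source of energy levels without periodic orbits, through the horocycle flow \cite{Gi}. The relation between chains and light rays is due to Fefferman \cite{Fe}. Our increasing function is an obstruction in the spirit of Kazdan and Warner \cite{KW}, corrected by one step of averaging.

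The paper is arranged as follows. Section \ref{s2} gives the Hamiltonian description of Kropina geodesics, the model and its symmetries. In Section \ref{s3}, we define the metrics (subsection \ref{s3.1}), study the invariant hypersurface (subsection \ref{s3.2}) and its complement (subsection \ref{s3.3}), and deduce the global result together with consequences for spacetimes and Randers metrics (subsection \ref{s3.4}). The appendix (Section \ref{s4}) contains the computations with momenta and an elementary inequality. The proof of Theorem \ref{main} does not depend on any of the cited results.

\section{An overview of Kropina geodesics}\label{s2}

\subsection{Critical wind and the associated spacetime}\label{s2.1}
Let $g$ be a Riemannian metric and $\omega$ a one-form without zeros on a closed manifold $M$. The Kropina metric $F(v)=g(v,v)/\omega(v)$ is defined on $A=\{v\in TM:\omega(v)>0\}$. Its indicatrix $F^{-1}(1)$, completed with the zero vectors, is the unit sphere bundle of $g_R=4|\omega|_g^{-2}g$ displaced by the $g_R$-unit vector field $W_R=\frac12\omega^\sharp$. Thus, $F$ is the WRS with Zermelo data $(g_R,W_R)$.

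\begin{defi}
A {\em geodesic} of $F$ is a curve $\gamma$ with $\dot\gamma\in A$ and $F(\dot\gamma)=1$ which satisfies the Euler--Lagrange equations of $F$. It is {\em closed} if it is periodic, and {\em recurrent} if $\dot\gamma(t_k)\to\dot\gamma(0)$ for some sequence with $|t_k|\to\infty$.
\end{defi}

These are the geodesics in the question of \cite{BM}. The constant curves, which are called exceptional geodesics in \cite{CJS,JS}, are not counted.

Up to a conformal factor, the spacetime associated with $F$ is
\begin{equation}\label{spacetime}
(\R\times M,\ g-\omega\,dt),
\end{equation}
and $\partial_t$ is a lightlike Killing field. Its lightlike pregeodesics are the orbits of $\partial_t$ and the graphs $(t+t_0,\gamma(t))$ of the geodesics of $F$. As $M$ is compact, $F$ is geodesically complete and the spacetime is globally hyperbolic (see \cite{CJS} and \cite[\S\S 1, 2]{JS}).

\subsection{The Hamiltonian description}\label{s2.2}
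Fix an auxiliary Riemannian metric $\la\cdot,\cdot\ra$ and a unit vector field $W$, and put $\omega=\la W,\cdot\ra$. We identify covectors with vectors, and write $p=p^\perp+PW$, where $P=\la p,W\ra$.

\begin{lemma}\label{legendre}
Let $V$ be a vector field with $\omega(V)>0$ and let $k$ be a positive function. Put
\begin{equation}\label{FPhi}
F(v)=\frac{|v-\tau V|^2}{2\tau}+k\tau,\quad \tau=\frac{\omega(v)}{\omega(V)},\qquad\quad
\Phi(p)=\frac12|p^\perp|^2+\la p,V\ra-k .
\end{equation}
\begin{enumerate}[(i)]
\item $F=g/\omega$ for a Riemannian metric $g$.
\item The fiber derivative $v\mapsto d_vF$ is a diffeomorphism from $F^{-1}(1)$ onto the regular level $\Phi^{-1}(0)$. It takes the velocities of the geodesics to the orbits of the Hamiltonian flow of $\Phi$, up to increasing reparametrizations.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The quadratic form $\omega F=\omega(V)\left(\frac12|v-\tau V|^2+k\tau^2\right)$ is positive definite.

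$(ii)$ As $\partial\Phi/\partial P=\omega(V)>0$, the level is regular and $p\mapsto p^\perp$ is a diffeomorphism from it onto $\ker\omega$. Each $v\in A$ can be written uniquely as $v=\tau(V+\xi)$ with $\xi\in\ker\omega$, and $v\mapsto\xi$ is a diffeomorphism from $F^{-1}(1)$ onto $\ker\omega$. If $\Phi(p)=0$, then
$$
\la p,v\ra=\tau\left(k-\tfrac12|p^\perp|^2+\la p^\perp,\xi\ra\right)=F(v)-\tfrac{\tau}{2}|p^\perp-\xi|^2 .
$$
So, $F(v)$ is the maximum of $\la p,v\ra$ under the constraint $\Phi(p)=0$. It is attained only at $p^\perp=\xi$, and its Lagrange multiplier is $\tau$ because $v=\tau\,\partial_p\Phi$. Differentiating the maximum in canonical coordinates $(x,p)$ gives $\partial_vF=p$ and $\partial_xF=-\tau\,\partial_x\Phi$. Hence, the Euler--Lagrange equations become $\dot x=\tau\,\partial_p\Phi$, $\dot p=-\tau\,\partial_x\Phi$.
\end{proof}

In particular, adding to $\Phi$ a small function which is affine in $p$ changes only $V$ and $k$. The new metric is again a Kropina metric, with the same one-form $\omega$.

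\subsection{The Kropina spaceform and its symmetries}\label{s2.3}
From now on, $M=S^{2n+1}\subset\C^{n+1}$ with $n\geq1$, $\la u,v\ra=\re(u^*v)$ and $W_z=iz$. So, $\omega$ is the standard contact form, and the phase space consists of the pairs $(z,p)$ with $|z|=1$ and $\la z,p\ra=0$. The choice $V=W$, $k=\frac12$ in \eqref{FPhi} gives the spaceform $F_0(v)=|v|^2/(2\omega(v))$, with Hamiltonian
\begin{equation}\label{Phi0}
\Phi_0=\tfrac12\left(|p|^2-(1-P)^2\right)=\tfrac12(H-1)Q,
\end{equation}
where
$$
H=|p|+P\geq0,\qquad Q=|p|-P+1\geq1 .
$$
The flow of $\Phi_0$ combines the round geodesic flow and the Hopf rotation:
\begin{equation}\label{flow0}
\dot z=p+(1-P)iz,\qquad \dot p=-|p|^2z+(1-P)ip .
\end{equation}
It preserves $|p|$ and $P$, and therefore $H$ and $Q$. For $p\neq0$, define
$$
c=\frac12\Big(z+\frac{ip}{|p|}\Big),\qquad r=\frac12\Big(z-\frac{ip}{|p|}\Big).
$$
From $|z|=1$ and $\la z,p\ra=0$, one has
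\begin{equation}\label{cr}
z=c+r,\quad p=i|p|(r-c),\quad c^*r=0,\quad |c|^2+|r|^2=1,\quad |r|^2=\frac{H}{2|p|},
\end{equation}
and \eqref{flow0} becomes
\begin{equation}\label{flowcr}
\dot c=i(1-H)c,\qquad \dot r=iQr .
\end{equation}
On $\Phi_0^{-1}(0)=H^{-1}(1)$, the vector $c$ is constant and $r\neq0$ rotates. Thus, every geodesic of $F_0$ is a circle $M\cap(c+\C r)$, that is, a {\em chain} of the CR sphere.

The map $(t,z)\mapsto e^{-it}(z,1)$ takes values in the null cone of the Hermitian form $|Z|^2-|Z_0|^2$ on $\C^{n+1}\times\C$, and it pulls this form back to $|dz|^2-2\omega\,dt$. So, the spacetime of $F_0$ is the Einstein universe, which covers the space of real rays of that cone. The Lie algebra $\mathfrak u(n+1,1)$ consists of the matrices
\begin{equation}\label{B}
B=\begin{pmatrix} b&a\\ a^*&i\beta\end{pmatrix},\qquad b^*=-b,\quad a\in\C^{n+1},\quad \beta\in\R .
\end{equation}
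Each $B$ induces a conformal field $X_B-\lambda_B\partial_t$ which commutes with $\partial_t$, where
$$
X_B(z)=bz+a-(a^*z+i\beta)z,\qquad \lambda_B(z)=\im(a^*z)+\beta .
$$
The flow of $X_B$ is the projective action of $\exp(sB)$ on $M$. We define the {\em momentum} of $B$ as the function, affine in $p$,
$$
J_B(z,p)=\la p,X_B(z)\ra+\lambda_B(z).
$$
Its properties are collected in Proposition \ref{momenta}.

\section{Kropina metrics without closed geodesics}\label{s3}

\subsection{Navigation with a unipotent symmetry}\label{s3.1}
Let $e_1,\dots,e_{n+1}$ be the standard basis of $\C^{n+1}$. We use four elements of $\mathfrak u(n+1,1)$, given by their entries in \eqref{B}:
$$
\begin{array}{c|c|c|c}
B & bz & a & \beta\\ \hline
N & z_2e_1-z_1e_2 & e_2 & 0\\
N' & -iz_2e_1-iz_1e_2 & ie_2 & 0\\
D & 0 & e_1 & 0\\
T & iz_1e_1 & -ie_1 & -1
\end{array}
$$
When $M\setminus\{e_1\}$ is regarded as the Heisenberg group, they generate two horizontal translations, the dilations and the vertical translations. Multiplying the matrices,
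\begin{equation}\label{brackets}
N^2(Z,Z_0)=(Z_0-Z_1)(e_1,1),\qquad N^3=0,\qquad [D,N]=N,\qquad [N',N]=2T .
\end{equation}

Put $J=J_N$. For $0<\eps\leq 1/9$, consider
$$
\Phi_\eps=\Phi_0+\eps J,\qquad E_\eps=\Phi_\eps^{-1}(0).
$$
This Hamiltonian has the form \eqref{FPhi}, with
\begin{equation}\label{Vk}
V=iz+\eps\big(z_2e_1+(1-z_1)e_2-z_2z\big),\qquad k=\tfrac12-\eps\im z_2 .
\end{equation}
As $|X_N|\leq3$, both $\omega(V)$ and $k$ are positive.

\begin{defi}\label{def}
$F_\eps=g_\eps/\omega$ is the Kropina metric given by \eqref{FPhi} and \eqref{Vk}.
\end{defi}

Until the end of subsection \ref{s3.3}, a dot denotes the derivative along the flow of $\Phi_\eps$, whose parameter is $s$. The symbol $O(u)$ stands for a quantity bounded by a constant times $|u|$, where the constant depends neither on $\eps$ nor on the point of $E_\eps$. This uniformity matters, because $E_\eps$ is not compact.

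\begin{lemma}\label{estimates}
On $E_\eps$ one has $|p|\geq1/4$, and:
\begin{enumerate}[(i)]
\item $H-1=-2\eps J/Q=O(\eps)$, \ $2|p|=(1+O(\eps))Q$, \ $|r|^2=(1+O(\eps))/Q$.
\item $\dot Q=O(\eps Q)$ and $\dot r=iQr+O(\eps)$. In particular, the flow is complete.
\item $\dot J_B=\eps\left(2J\la z,a\ra+J_{[B,N]}\right)$ for every $B$ as in \eqref{B}.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The first equality follows from \eqref{Phi0}. Since $2|p|=H+Q-1$, we have $|J|\leq3|p|+1\leq\frac32(H+Q)$. As $Q\geq1$, this gives $|H-1|\leq3\eps(H+1)$. Therefore $\frac12\leq H\leq2$, $|H-1|\leq9\eps$ and $|p|\geq H/2\geq 1/4$. The other two estimates follow from $2|p|=Q+(H-1)$ and \eqref{cr}.

$(ii)$ The Hamiltonian field of $\Phi_0$ preserves $Q$ and contributes $iQr$ to $\dot r$, by \eqref{flowcr}. The Hamiltonian field of $J$ has bounded $z$-component, and its $p$-component is affine in $p$, hence $O(|p|)$. So, the derivatives of $z$ and $p/|p|$ along this field are $O(1)$, and that of $Q$ is $O(|p|)=O(Q)$. The bound on $\dot Q$ prevents $|p|$ from diverging in finite time.

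$(iii)$ Add parts $(i)$ and $(ii)$ of Proposition \ref{momenta}, the first one multiplied by $\eps$, and use $\Phi_0=-\eps J$.
\end{proof}

By \eqref{brackets}, part $(iii)$ yields the exact equations
\begin{align}
\dot J&=2\eps J\re z_2,\label{dJ}\\
\dot J_D&=\eps J(1+2\re z_1),\label{dD}\\
\dot J_{N'}&=2\eps(J\im z_2+J_T).\label{dN}
\end{align}
The first one is linear in $J$. So, {\em the sign of $J$ is constant along each orbit}, and the cases $J=0$ and $J\neq0$ can be studied separately.

\subsection{Geodesics with zero momentum}\label{s3.2}
These geodesics are chains carried along by the flow of $X_N$, as happens in navigation with a homothetic wind \cite{JV}. An orbit $x(s)$ will be called recurrent if $x(s_k)\to x(0)$ for some sequence with $|s_k|\to\infty$.

\begin{prop}\label{zero}
No orbit in $E_\eps\cap\{J=0\}$ is recurrent.
\end{prop}

\begin{proof}
Such an orbit $x(s)$ lies in $E_0=\Phi_0^{-1}(0)$. For $x\in E_0$, let $\Pi(x)$ be the complex plane spanned by $(c,1)$ and $(r,0)$. It depends continuously on $x$, and it is the span of the vectors $(y,1)$ with $y$ in the chain determined by $x$.

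Let $\Psi_s$ be the Hamiltonian flow of $J$, which is complete and covers the flow of $X_N$. By Proposition \ref{momenta}-$(ii)$, the Poisson bracket of $J$ and $\Phi_0$ is a multiple of $\Phi_0$. Thus, $\Psi_s$ preserves $E_0$ and, being symplectic, it permutes the orbits of $\Phi_0$ in $E_0$. It follows that $\Pi\circ\Psi_s=\exp(sN)\Pi$. Moreover, the velocity of the curve $\Psi_{-\eps s}(x(s))$ is the image under $d\Psi_{-\eps s}$ of the Hamiltonian field of $\Phi_0$, so this curve stays in a single orbit of $\Phi_0$. Therefore,
$$
\Pi(x(s))=\exp(\eps sN)\,\Pi(x(0)).
$$
As $N$ is nilpotent, the Pl\"ucker coordinates of this plane are polynomials in $s$. So, when $|s|\to\infty$, it converges to a plane $\Pi_\infty$, which is necessarily $N$-invariant. A nilpotent endomorphism of a plane has zero square, and hence $\Pi_\infty\subset\{Z_1=Z_0\}$ by \eqref{brackets}.

If the orbit were recurrent, then $\Pi(x(0))=\Pi_\infty$, and the chain of $x(0)$ would be contained in $M\cap\{z_1=1\}=\{e_1\}$. This contradicts $r\neq0$.
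\end{proof}

\subsection{Geodesics with nonzero momentum}\label{s3.3}
Fix $\sigma=\pm1$, and consider the real linear function on $\C^{n+1}$
\begin{equation}\label{ell}
\ell(y)=2\re y_1-\frac{2\sigma}{\sqrt3}\im y_2 .
\end{equation}
On the invariant open subset $\{\sigma J>0\}$ of $E_\eps$, define
\begin{equation}\label{G}
G=\sigma J_D-\frac{1}{\sqrt3}J_{N'}+\eps\,\frac{|J|}{Q}\,\ell(ir).
\end{equation}
The role of the last term is to replace the position $z$ by the center $c$ in \eqref{dD} and \eqref{dN}.

\begin{prop}\label{monotone}
There exists $\eps_0\in(0,1/9]$ such that, for $0<\eps<\eps_0$ and $\sigma=\pm1$,
$$
\dot G\geq\frac{\eps|J|}{5Q}>0\qquad\hbox{on }E_\eps\cap\{\sigma J>0\}.
$$
\end{prop}

\begin{proof}
From \eqref{dD} and \eqref{dN},
$$
\sigma\dot J_D-\frac1{\sqrt3}\dot J_{N'}=\eps\Big(\sigma J\,(1+\ell(z))-\frac2{\sqrt3}J_T\Big).
$$
From \eqref{dJ}, Lemma \ref{estimates}-$(ii)$ and $|r|\leq1$,
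$$
\frac{d}{ds}\Big(\frac{|J|}{Q}\ell(ir)\Big)=-\sigma J\,\ell(r)+O\Big(\frac{\eps J}{Q}\Big).
$$
As $z-r=c$, we obtain
\begin{equation}\label{dG}
\frac{\dot G}{\eps}=\sigma J\,(1+\ell(c))-\frac2{\sqrt3}J_T+O\Big(\frac{\eps J}{Q}\Big).
\end{equation}

Next, put $\hat J_B=J_B+(H-1)\lambda_B$. By Lemma \ref{estimates}-$(i)$, $\hat J_B-J_B=O(\eps J/Q)$. So, \eqref{dG} remains true when $J$ and $J_T$ are replaced by $\hat J_N$ and $\hat J_T$ in its first two terms. Moreover, $\sigma\hat J_N=(1+O(\eps))|J|$, which is positive for small $\eps$. Proposition \ref{momenta}-$(iii)$ gives
$$
\hat J_N=2|p|f,\qquad \hat J_T=-|p|w,
$$
where $f$ and $w$ are the functions of $(c,r)$ in \eqref{fw}. Thus $\sigma f>0$, and Proposition \ref{inequality} yields
\begin{align*}
\sigma\hat J_N(1+\ell(c))-\frac2{\sqrt3}\hat J_T&=2|p|\Big(\sigma f\,(1+\ell(c))+\frac{w}{\sqrt3}\Big)\\
&\geq\frac29\,\sigma\hat J_N\,|r|^2=\Big(\frac29+O(\eps)\Big)\frac{|J|}{Q},
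\end{align*}
where the last equality uses Lemma \ref{estimates}-$(i)$. Since $2/9>1/5$, the result follows.
\end{proof}

\subsection{The global result}\label{s3.4}
The two cases together answer the question of Burns and Matveev.

\begin{thm}\label{main}
Let $n\geq1$ and let $\omega$ be the standard contact form of $S^{2n+1}$. For $0<\eps<\eps_0$, the Kropina metric $F_\eps=g_\eps/\omega$ has no recurrent geodesics. In particular, it has no closed geodesics. The Riemannian metrics $g_\eps$ are real analytic and, when $\eps\to0$, they converge in the $C^\infty$ topology to one half of the round metric.
\end{thm}

\begin{proof}
By Lemma \ref{legendre}, a recurrent geodesic lifts to a reparametrized orbit of $\Phi_\eps$ in $E_\eps$. This orbit is complete by Lemma \ref{estimates}-$(ii)$, so the times $t_k$ correspond to parameters $s_k$ with $|s_k|\to\infty$. That is, the orbit is recurrent.

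By \eqref{dJ}, either $J\equiv0$ or $\sigma J>0$ along the orbit for a fixed sign $\sigma$. The first case is excluded by Proposition \ref{zero}. In the second one, $G$ is continuous around the initial point and strictly increasing along the orbit by Proposition \ref{monotone}, which is incompatible with recurrence. The last assertion follows from \eqref{FPhi} and \eqref{Vk}.
\end{proof}

\begin{rem}
(1) For $n=1$, the form $\omega$ is invariant under the left action of $SU(2)=S^3$. So, the special case proposed in \cite{BM} is included.

(2) Under the assumption that $\omega\wedge d\omega$ has no zeros, $S^3$ is the only closed manifold of dimension at most four which carries such an example. Indeed, the manifold must be simply connected \cite[\S 2.5]{BM}, of dimension at least three, and with zero Euler characteristic. This rules out dimension four, and the Poincar\'e conjecture, proved by Perelman, applies in dimension three. We do not know whether there are examples in even dimensions $\geq6$.

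(3) The coefficient $1/\sqrt3$ in \eqref{G} has a simple meaning. The function $\sigma f$ attains its maximum only at the degenerate chain with $r=0$ and $c=-\frac12e_1+\sigma\frac{\sqrt3}2ie_2$, and $\sigma X_D-X_{N'}/\sqrt3$ vanishes at this point.
\end{rem}

Taking into account the facts recalled after \eqref{spacetime}, the theorem has the following Lorentzian form.

\begin{cor}
For $0<\eps<\eps_0$, the metric $g_\eps-\omega\,dt$ on $\R\times S^{2n+1}$ is a globally hyperbolic deformation of the Einstein universe with lightlike Killing field $\partial_t$. The orbits of $\partial_t$ are its only lightlike geodesics whose image is invariant under a nontrivial translation in $t$.
\end{cor}

Closed geodesics reappear as soon as the wind is made mild. Our last result describes how they are lost in the limit.

\begin{cor}
Let $(g_R,W_R)$ be the Zermelo data of $F_\eps$, with $0<\eps<\eps_0$. For all $L,\delta>0$ there exists $\alpha_0\in(0,1)$ such that, if $\alpha_0<\alpha<1$, every closed geodesic of length at most $L$ of the Randers metric with data $(g_R,\alpha W_R)$ has $g_R$-diameter smaller than $\delta$.
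\end{cor}

\begin{proof}
The unit geodesics of this Randers metric are the projections of the orbits of the support function of its indicatrix, $H_\alpha(p)=|p|_R+\alpha\,p(W_R)$. By homogeneity, we can normalize $|p(0)|_R=1$. If the assertion failed, compactness would give a periodic orbit of $H_1$ whose projection has diameter at least $\delta$. As $H_1\geq0$, its zeros are stationary points, so $H_1>0$ on this orbit. After rescaling $p$, the orbit lies in $H_1^{-1}(1)$. This level consists of the covectors $d_vF_\eps$, so it is equal to $E_\eps$. We obtain a closed geodesic of $F_\eps$, in contradiction with Theorem \ref{main}.
\end{proof}

\section{Appendix: momenta and an inequality for chains}\label{s4}

Here we prove the two algebraic results used above. Both involve the functions
\begin{equation}\label{fw}
f=\im\left(c_2-\bar c_1c_2+\bar r_1r_2\right),\qquad w=|1-c_1|^2-|r_1|^2 .
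\end{equation}

\subsection{Properties of the momenta}

\begin{prop}\label{momenta}
Let $B,B'\in\mathfrak u(n+1,1)$, with $B$ as in \eqref{B}.
\begin{enumerate}[(i)]
\item The derivative of $J_B$ along the Hamiltonian flow of $J_{B'}$ is $J_{[B,B']}$.
\item The derivative of $J_B$ along the Hamiltonian flow of $\Phi_0$ is $-2\Phi_0\la z,a\ra$.
\item For $p\neq0$, the function $\hat J_B=J_B+(H-1)\lambda_B$ is given by
$$
\hat J_B=|p|\big(2\im(a^*c)+\la ir,br\ra-\la ic,bc\ra+\beta\big).
$$
In particular, $\hat J_N=2|p|f$ and $\hat J_T=-|p|w$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ By Hamilton's equations, the derivative is
$$
\la p,[X_{B'},X_B]\ra+X_{B'}(\lambda_B)-X_B(\lambda_{B'}).
$$
The field $\tilde X_B=X_B-\lambda_B\partial_t$ is induced on the space of rays by the linear vector field with matrix $B$. Hence $[\tilde X_{B'},\tilde X_B]=\tilde X_{BB'-B'B}$, and the two components of this identity give the result.

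$(ii)$ Since $\la p,z\ra=0$ and $\la p,iz\ra=P$,
\begin{equation}\label{JB}
J_B=\la p,a+bz\ra+(1-P)\lambda_B,\qquad \lambda_B=\beta-\la iz,a\ra .
\end{equation}
Thus $J_B=\la m,a\ra+\la p,bz\ra+(1-P)\beta$, where $m=p-(1-P)iz$. The last two terms are conserved, because $\Phi_0$ is $U(n+1)$-invariant. From \eqref{flow0}, $\dot m=\left((1-P)^2-|p|^2\right)z=-2\Phi_0z$.

$(iii)$ As $(1-P)+(H-1)=|p|$, formula \eqref{JB} gives
$$
\hat J_B=\la p-|p|iz,a\ra+\la p,bz\ra+|p|\beta .
$$
By \eqref{cr}, $p-|p|iz=-2i|p|c$, so the first term is $2|p|\im(a^*c)$. The real bilinear form $\la iu,bv\ra$ is symmetric, and so
$$
\la p,bz\ra=|p|\la i(r-c),b(r+c)\ra=|p|\left(\la ir,br\ra-\la ic,bc\ra\right).
$$
Finally, $\la iu,bu\ra$ is equal to $2\im(\bar u_1u_2)$ for $B=N$, and to $|u_1|^2$ for $B=T$.
\end{proof}

\subsection{The inequality}

\begin{prop}\label{inequality}
Let $c,r\in\C^{n+1}$ satisfy $c^*r=0$ and $|c|^2+|r|^2=1$. Let $\sigma=\pm1$, and let $\ell$ be as in \eqref{ell}. If $\sigma f\geq0$, then
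$$
\sigma f\,(1+\ell(c))+\frac{w}{\sqrt3}\geq\frac29\,\sigma f\,|r|^2 .
$$
\end{prop}

\begin{proof}
Replacing $(c_2,r_2)$ by $\sigma(c_2,r_2)$, we can assume $\sigma=1$. All the vectors $c+e^{i\theta}r$ have norm one, so $|c_1|+|r_1|\leq1$ and $w\geq0$.

Put $f_0=3\sqrt3/4$, which is the maximum of $\sin\theta\,(1+\cos\theta)$. Then $|c_2|(1+|c_1|)\leq f_0|c|$, while $|r_1||r_2|\leq\frac12(1-|c|^2)\leq1-|c|$. As $f_0>1$, it follows that $0\leq f\leq f_0$.

Completing squares,
\begin{align*}
w+\frac94(1+\ell(c))&=\frac52\Big|c_1+\frac12\Big|^2+\frac32\Big|c_2-\frac{\sqrt3}2i\Big|^2+\frac32\left(1-|c_1|^2-|c_2|^2\right)-|r_1|^2\\
&\geq\frac32|r|^2-|r_1|^2\geq\frac12|r|^2 .
\end{align*}
Using $w\geq(f/f_0)w$ and $\sqrt3f_0=9/4$, we conclude that
$$
f\,(1+\ell(c))+\frac w{\sqrt3}\geq\frac{4f}{9}\Big(\frac94(1+\ell(c))+w\Big)\geq\frac29f|r|^2 .
$$
\end{proof}

\end{document}
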